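\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\kk}{\bm{k}}
\newcommand{\kl}{\tilde{\bm{k}}}
\newcommand{\gr}{\bm{g}}
\newcommand{\cB}{\mathsf{B}}
\newcommand{\cS}{\mathsf{S}}
\newcommand{\cC}{\mathsf{C}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Extremal bidemocratic Schauder bases]{Bidemocratic Schauder bases with extremal unconditionality parameters}
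\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how conditional a bidemocratic basis of a given Banach space can be. Every space with a bidemocratic Schauder basis has another one, with the same fundamental function, whose unconditionality parameters grow at the largest rate that this function allows. The rate is $\log m$ in all spaces of nontrivial type, Hilbert space included. For total bases, bidemocratic or squeeze-symmetric, it is enough that the space contain a biorthogonal system of the same kind. This removes both hypotheses from a theorem of Albiac, Ansorena and Berasategui. We also find all the rates of growth that occur in spaces with a Schauder basis and a complemented symmetric sequence space.
\end{abstract}

\maketitle

\section{Introduction}\noindent
The Thresholding Greedy Algorithm approximates a vector by the $m$ largest terms of its expansion in a basis. The Lebesgue parameters $(\bm{L}_m)_{m=1}^\infty$ compare the resulting error with that of best $m$-term approximation. For squeeze-symmetric bases, which include the almost greedy and the bidemocratic bases of \cite{DKKT}, they grow like the unconditionality parameters $(\kk_m)_{m=1}^\infty$ (see \cite[Theorem 1.5]{AABe}). So, within this class, the worst behavior of the algorithm is decided by the largest possible growth of $\kk_m$.

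All these bases satisfy
\begin{equation}\label{eq:log}
\kk_m\lesssim 1+\log m,\quad m\in\NN.
\end{equation}
Bern\'a et al.\ \cite{BBGHO} gave finer bounds in terms of the fundamental functions of the basis and its dual, and built spaces in which they are attained. For quasi-greedy bases of superreflexive spaces, \eqref{eq:log} improves to $\kk_m\lesssim(1+\log m)^{1-\epsilon}$ for some $\epsilon>0$ \cite{AAGHR}. Bidemocratic bases need not be quasi-greedy \cite{AABBL}, and Albiac, Ansorena and Berasategui showed that they do not share this improvement. By \cite[Theorem 5.4]{AAB}, if a separable Banach space has a complemented symmetric sequence space whose fundamental function $\Lambda$ has the lower regularity property, then it has a squeeze-symmetric basis with fundamental function $\approx\Lambda$ and $\kk_m\approx 1+\log m$. The basis is bidemocratic if $\Lambda$ also has the upper regularity property.

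This result raises three questions. The first is whether the basis can be a Schauder basis. The construction in \cite{AAB} starts from a system whose unconditionality parameters grow linearly, which no Schauder basis of a superreflexive space can do \cite{AAW}. Bidemocratic Schauder bases that are not quasi-greedy have been built in spaces designed for the purpose (see \cite[Proposition 6.10]{BB}), but we know of no earlier example of a superreflexive space with a bidemocratic Schauder basis attaining \eqref{eq:log}. The second question is whether the symmetric subspace is needed. The third is what the right rate is when $\Lambda$ is not regular.

In this paper we answer all three. Let $\nu_\cB(m)$ count how many times $\Lambda(n)$ and $n/\Lambda(n)$ both double as $n$ runs up to $m$; the precise definition is in Section~\ref{sect:back}. Every bidemocratic basis with fundamental function $\Lambda$ satisfies $\kk_m\lesssim\nu_\cB(m)$. We prove that \emph{every Banach space with a bidemocratic Schauder basis has another one, with the same fundamental function, such that}
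\[
\kk_m\approx\nu_\cB(m),\quad m\in\NN
\]
(Corollary~\ref{cor:main}). In spaces of nontrivial type this rate is $1+\log m$. If total bases are allowed, it suffices that the space be separable and contain a bidemocratic biorthogonal system, and the same is true for squeeze-symmetric bases, with the rate $1+\log\Lambda(m)$ (Theorem~\ref{thm:total}). These hypotheses are plainly necessary. In both results the rate is already attained by greedy projections. Finally, we describe all the rates that occur in spaces with a Schauder basis and a complemented symmetric sequence space (Theorem~\ref{thm:rates}).

Our method owes much to that of Dilworth, Kalton and Kutzarova \cite{DKK} (the DKK method), developed in \cite{AADK,AAB} and recently carried to some nonlocally convex spaces in \cite{AAB26}. That method relies on bounded averaging projections. We exchange the averages one block at a time, which requires no such projection. Conditionality comes from a separate triangular perturbation, related to the rank-one perturbations of \cite{AABBL}. To preserve the Schauder property we cut this perturbation into many pieces and couple them through a conditional basis of $\ell_1^n$, $\ell_2^n$ or $\ell_\infty^n$.

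\section{Background and terminology}\label{sect:back}\noindent
Throughout, $\XX$ is an infinite-dimensional separable Banach space over the real or complex field $\FF$. We write $\langle\cdot\rangle$ for linear span and $f^*\otimes f$ for the operator $g\mapsto f^*(g)f$.

A \emph{system} is a countable biorthogonal family of pairs $(x_n,x_n^*)$ in $\XX\times\XX^*$. It is \emph{bounded} if its vectors and its functionals are bounded. It is a \emph{basis} if its vectors span a dense subspace, and \emph{total} if its functionals separate points. For $A$ finite we put $S_A=\sum_{n\in A}x_n^*\otimes x_n$. The \emph{basis constant} of an ordered system is the supremum of the norms, on the whole space, of the projections $S_A$ with $A$ an initial segment. Thus a basis is a Schauder basis when its basis constant is finite.

Two systems \emph{have the same spans} if their vectors have the same linear span and so do their functionals. In that case, if one is a total basis so is the other, and if they are finite they have the same projection $\sum_n x_n^*\otimes x_n$.

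A finite set $A$ is a \emph{greedy set} of $f$ if $\abs{x_n^*(f)}\ge\abs{x_l^*(f)}$ for all $n\in A$ and $l\notin A$. For a basis indexed by $\NN$ we consider
\begin{align*}
\kk_m&=\sup\{\norm{S_A}\colon \abs{A}\le m\},\\
\gr_m&=\sup\{\norm{S_Af}\colon \norm{f}\le1,\ A\text{ a greedy set of }f,\ \abs{A}\le m\},\\
\kl_m&=\sup\{\norm{S_Af}\colon \norm{f}\le1,\ f\in\langle x_1,\dots,x_m\rangle,\ A\subseteq[1,m]\}.
\end{align*}
Both $\gr_m$ and $\kl_m$ lie between $1$ and $\kk_m$. The basis is \emph{quasi-greedy} if $(\gr_m)$ is bounded.

We fix non-decreasing functions $\Lambda,\Gamma\colon\NN\to[1,\infty)$ with
\[
\Lambda(m)\Gamma(m)=m,\quad m\in\NN.
\]
Note that $\Lambda(2m)\le2\Lambda(m)$ and $\Gamma(2m)\le2\Gamma(m)$. The fundamental function of any bounded infinite system is a multiple of such a $\Lambda$ (see \cite{DKKT}). We use the following conditions on families of vectors and functionals, biorthogonal or not. They are required for all finite nonempty $A$, all unimodular scalars $\varepsilon_n$ and all $f\in\XX$.
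\begin{gather}
\Big\lVert\sum_{n\in A}\varepsilon_nx_n\Big\rVert\lesssim\Lambda(\abs A),\tag{U}\\
\Big\lVert\sum_{n\in A}\varepsilon_nx_n^*\Big\rVert\lesssim\Gamma(\abs A),\tag{U$^*$}\\
\Lambda(\abs A)\min_{n\in A}\abs{x_n^*(f)}\lesssim\norm f.\tag{W}
\end{gather}
A family is \emph{of class $\cB$} if it satisfies (U) and (U$^*$), and \emph{of class $\cS$} if it satisfies (U) and (W). The letter $\cC$ stands for either class. The systems of class $\cB$ are the bidemocratic ones with fundamental function $\approx\Lambda$, and those of class $\cS$ are the squeeze-symmetric ones with fundamental function $\approx\Lambda$ (see \cite[\S9]{AABW} or \cite[\S2]{AAB}).

Condition (U) amounts to $\sum_{n\in A}\abs{f^*(x_n)}\lesssim\Lambda(\abs A)\norm{f^*}$, and (U$^*$) to $\sum_{n\in A}\abs{x_n^*(f)}\lesssim\Gamma(\abs A)\norm f$. In particular, (U$^*$) implies (W). Each of the three conditions passes to subfamilies, finite unions and termwise sums. By convexity, (U) gives
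\begin{equation}\label{eq:convex}
\Big\lVert\sum_n c_nx_n\Big\rVert\lesssim\Lambda(m)\quad\text{if }\norm c_\infty\le1\text{ and }\norm c_1\le m.
\end{equation}
Hence (U) is preserved by matrices whose rows and columns are bounded in $\ell_1$. The same holds for (U$^*$).

If $\Lambda$ is bounded, a basis of either class is equivalent to the canonical basis of $c_0$. If $\Gamma$ is bounded, a basis of class $\cB$ is equivalent to that of $\ell_1$. We leave these cases aside: \emph{we assume that $\Lambda$ is unbounded and, when $\cC=\cB$, that $\Gamma$ is unbounded too.}

A sequence $(t_i)_{i=0}^\infty$ of powers of $2$ with $t_0=1$ is \emph{admissible for $\cS$} if $\Lambda(t_{i+1})\ge2\Lambda(t_i)$ for all $i$. It is \emph{admissible for $\cB$} if, in addition, $\Gamma(t_{i+1})\ge2\Gamma(t_i)$. In both cases $t_{i+1}\ge 2t_i$. Its \emph{counting function} is
\[
\nu(m)=\abs{\{i\ge0\colon t_i\le m\}}.
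\]
Taking each $t_{i+1}$ as small as possible gives the \emph{finest} admissible sequence, whose counting function we denote by $\nu_\cC$. Such discretizations are standard in interpolation theory (see \cite{BK}). For the finest sequence, minimality gives that for each $i$
\begin{equation}\label{eq:finest}
\Lambda(t_{i+1})\le4\Lambda(t_i),\quad\text{or else}\quad \cC=\cB\text{ and }\Gamma(t_{i+1})\le4\Gamma(t_i).
\end{equation}
In particular, $\nu_\cS(m)\approx1+\log\Lambda(m)$.

The function $\Lambda$ has the \emph{lower regularity property} (LRP) if there is an integer $b$ with $\Lambda(bm)\ge2\Lambda(m)$ for all $m$. It has the \emph{upper regularity property} (URP) if $\Gamma$ has the LRP. We call $\Lambda$ \emph{regular} if it has both. Then $\nu_\cB(m)\approx1+\log m$, and there is $0<\alpha<1/4$ such that
\begin{equation}\label{eq:alpha}
\frac{\Lambda(r)}{\Lambda(t)}+\frac{\Gamma(r)}{\Gamma(t)}\lesssim\Big(\frac rt\Big)^{2\alpha},\quad r\le t.
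\end{equation}
In contrast, if $\Lambda(m)$ or $\Gamma(m)$ grows like $\log m$, then $\nu_\cB(m)$ grows like $\log\log m$.

\section{Upper estimates for the unconditionality parameters}\noindent
The bound $\kk_m\lesssim\nu_\cC(m)$ is a discrete relative of \cite[Theorem 1.1]{BBGHO}. We need it in incremental form.

\begin{proposition}\label{prop:upper}
Let $(t_i)$ be the finest admissible sequence for $\cC$. Every basis of class $\cC$ satisfies
\[
\sup_i(\kk_{t_{i+1}}-\kk_{t_i})<\infty.
\]
Hence $\kk_m\lesssim\nu_\cC(m)$. Moreover, if $(\kk_m)$ is unbounded, it is equivalent to the counting function of an admissible sequence.
\end{proposition}

\begin{proof}
Let $t_i<\abs A\le t_{i+1}$ and $\norm f=\norm{f^*}=1$. In the first case of \eqref{eq:finest}, let $A'$ consist of $t_i$ indices of $A$ where $\abs{x_n^*(f)}$ is largest. By (W) and (U),
\[
\sum_{n\in A\setminus A'}\abs{x_n^*(f)}\,\abs{f^*(x_n)}\lesssim\frac{\Lambda(t_{i+1})}{\Lambda(t_i)}\le4.
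\]
In the second case, choose $A'$ according to the size of $\abs{f^*(x_n)}$. By (U) and (U$^*$), the same sum is $\lesssim\Gamma(t_{i+1})/\Gamma(t_i)\le4$. Thus $\abs{f^*(S_Af)}\le\kk_{t_i}+C$ for some constant $C$.

The integers $\lfloor\kk_{t_i}/C\rfloor$ increase by $0$ or $1$ at each step. Keep $t_0$ and those $t_i$ at which they increase. The counting function of this subsequence differs from $\kk_m/C$ by a bounded amount, and both are bounded away from zero.
\end{proof}

\section{A local version of the DKK method}\noindent
We begin with the perturbations that the two classes tolerate.

\begin{lemma}\label{lem:lac}
\textup{(i)} Let $(t_i)$ be admissible for $\cC$, and let $\tau_i$ be pairwise disjoint sets with $\abs{\tau_i}=t_i$, where $i$ runs over a set of indices. If
\[
\norm{p_n}\lesssim1/\Gamma(t_i),\quad\norm{p_n^*}\lesssim1/\Lambda(t_i),\quad n\in\tau_i,
\]
then the family $(p_n,p_n^*)$ is of class $\cC$.

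\textup{(ii)} Let $(u_n,u_n^*)$ be a family of class $\cB$. If $\abs B\le t$, and $\norm{p_n}\lesssim1/\Gamma(t)$ and $\norm{p_n^*}\lesssim1/\Lambda(t)$ for $n\in B$, then
\[
\Big\lVert\sum_{n\in B}(u_n^*+p_n^*)\otimes(u_n+p_n)-\sum_{n\in B}u_n^*\otimes u_n\Big\rVert\lesssim1.
\]
\end{lemma}

\begin{proof}
(i) If $\abs A=m$, then
\[
\sum_{n\in A}\norm{p_n}\lesssim\sum_{t_i\le m}\Lambda(t_i)+\frac m{\Gamma(m)}\le3\Lambda(m).
\]
This is (U). When $\cC=\cB$, the same argument gives (U$^*$). Since $\sum_{t_i\le m/2}t_i<m$, the set $A$ meets some $\tau_i$ with $t_i>m/2$. This gives (W).

(ii) Expand the products, and use that $\sum_B\abs{u_n^*(f)}\lesssim\Gamma(t)\norm f$, $\sum_B\abs{f^*(u_n)}\lesssim\Lambda(t)\norm{f^*}$ and $\abs B\le\Lambda(t)\Gamma(t)$.
\end{proof}

\begin{lemma}\label{lem:flat}
Let $(x_n,x_n^*)$ be a system of class $\cS$, let $\tau$ be a set of $t$ indices, and put $v=\Lambda(t)^{-1}\sum_{n\in\tau}x_n$. There is $v^*\in\langle x_n^*\colon n\in\tau\rangle$ with
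\[
v^*(v)=1,\quad\norm{v^*}\lesssim1,\quad\abs{v^*(x_n)}\lesssim1/\Gamma(t)\quad(n\in\tau).
\]
\end{lemma}

\begin{proof}
Define a seminorm on $\FF^\tau$ by
\[
\rho(c)=\inf_{f\in\XX}\Big(\norm f+\frac1{\Gamma(t)}\sum_{n\in\tau}\abs{c_n-x_n^*(f)}\Big),
\]
and let $\bm1=(1,\dots,1)$. If $\abs{x_n^*(f)}\ge1/2$ on at least half of $\tau$, then $\norm f\gtrsim\Lambda(t)$ by (W). Otherwise, $\sum_\tau\abs{1-x_n^*(f)}\ge t/4$. Hence $\rho(\bm1)\gtrsim\Lambda(t)$. By the Hahn--Banach theorem there is $d\in\FF^\tau$ with $\sum d_n=\rho(\bm 1)$ and $\abs{\sum d_nc_n}\le\rho(c)$ for all $c$. Then $\norm{\sum d_nx_n^*}\le1$ and $\abs{d_n}\le1/\Gamma(t)$. Take $v^*=\Lambda(t)\rho(\bm1)^{-1}\sum d_nx_n^*$.
\end{proof}

We call $(v,v^*)$ the \emph{flat pair} on $\tau$. For systems of class $\cB$ we always take $v^*=\Gamma(t)^{-1}\sum_{n\in\tau}x_n^*$. The next lemma is the algebraic part of the DKK method.

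\begin{lemma}\label{lem:exchange}
Let $(x_n,x_n^*)$ be a system, and let $(v_i,v_i^*)$ be flat pairs on pairwise disjoint sets $\tau_i$ taken from a subsystem of class $\cS$. Let $\mathcal P$ be the system formed by these flat pairs and the pairs $(x_n,x_n^*)$ with $n\notin\bigcup_i\tau_i$. Choose distinct members $(z_i,z_i^*)$ of $\mathcal P$, one for each $i$, and put
\[
y_n=x_n+v_i^*(x_n)(z_i-v_i),\quad y_n^*=x_n^*+x_n^*(v_i)(z_i^*-v_i^*),\quad n\in\tau_i.
\]
These pairs and the unchosen members of $\mathcal P$ form a system with the same spans as the original one. Moreover,
\begin{equation}\label{eq:exchange}
z_i=\frac1{\Lambda(\abs{\tau_i})}\sum_{n\in\tau_i}y_n,\qquad\sum_{n\in\tau_i}y_n^*\otimes y_n=S_{\tau_i}-v_i^*\otimes v_i+z_i^*\otimes z_i.
\end{equation}
\end{lemma}

\begin{proof}
For $n\in\tau_i$, the vector $x_n-v_i^*(x_n)v_i$ is annihilated by all the functionals of $\mathcal P$, and $x_n^*-x_n^*(v_i)v_i^*$ annihilates all the vectors of $\mathcal P$. So, for $n\in\tau_i$ and $l\in\tau_j$,
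\[
y_n^*(y_l)=\delta_{n,l}-x_n^*(v_j)v_j^*(x_l)+\delta_{i,j}\,x_n^*(v_i)v_j^*(x_l)=\delta_{n,l},
\]
and the new pairs are biorthogonal to the unchosen ones. The relations $\sum_{\tau_i}x_n^*(v_i)x_n=v_i$, $\sum_{\tau_i}v_i^*(x_n)x_n^*=v_i^*$ and $v_i^*(v_i)=1$ give \eqref{eq:exchange} and $z_i^*=\sum_{\tau_i}v_i^*(x_n)y_n^*$. Therefore the new spans contain all the vectors and functionals of $\mathcal P$, and then all $x_n$ and $x_n^*$.
\end{proof}

Conditionality will be produced by the following perturbation.

\begin{lemma}\label{lem:shear}
Suppose that $(x_n,x_n^*)_{n\in B}$, $(a,a^*)$ and $(b,b^*)$ form a finite system. Let $w\in\langle x_n\colon n\in B\rangle$ and $\phi\in\langle x_n^*\colon n\in B\rangle$. The pairs
\begin{gather*}
(y_n,y_n^*)=\big(x_n+\phi(x_n)b,\ x_n^*+x_n^*(w)a^*\big),\quad n\in B,\\
(a-w,\ a^*),\qquad\big(b,\ b^*-\phi-\phi(w)a^*\big)
\end{gather*}
form a system with the same spans, and
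\begin{equation}\label{eq:shear}
a=\sum_{n\in B}x_n^*(w)y_n+(a-w)-\phi(w)b,\qquad\sum_{n\in B}x_n^*(w)y_n=w+\phi(w)b.
\end{equation}
\end{lemma}

\begin{proof}
Biorthogonality and \eqref{eq:shear} follow by direct evaluation. The changes of vectors and of functionals are both triangular with unit diagonal.
\end{proof}

We refer to $(a-w,a^*)$ and $(b,b^*-\phi-\phi(w)a^*)$ as the \emph{modified pairs}.

\section{Total bases with large unconditionality parameters}\noindent
The first lemma adapts Markushevich's classical construction (see \cite{HMVZ}).

\begin{lemma}\label{lem:mark}
If $\XX$ has an infinite system of class $\cC$, then it has a total basis with an infinite subsystem of class $\cC$.
\end{lemma}

\begin{proof}
Let $(x_n,x_n^*)$ be the given system. Let $(f_j)$ be dense in $\XX$, and let $(f_j^*)$ separate points. We add pairs recursively, denoting by $P$ the projection of the finite system built so far.

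At step $j$, if $z=(\Id-P)f_j\ne0$, we add $z$ with a functional of the form $f^*\circ(\Id-P)$. Next, if $z^*=f_j^*\circ(\Id-P)\neq0$, we add $z^*$ with a vector in the range of $\Id-P$. This ensures that the final system is a total basis.

To finish step $j$ we add one more pair. By (W), $(x_n^*)$ is weak$^*$ null, so $\norm{x_n^*\circ P}\to0$. Also, $(Px_n)$ is bounded in a finite-dimensional space. Hence there are unused indices $n_j\ne n_j'$ for which $\lVert x_{n_j}^*\circ P\rVert$ and $\lVert P(x_{n_j}-x_{n'_j})\rVert$ are as small as we wish. We add
\[
z_j=(\Id-P)(x_{n_j}-x_{n_j'}),\qquad z_j^*=x_{n_j}^*\circ(\Id-P)/x_{n_j}^*(z_j),
\]
choosing the indices so that $\lVert z_j-(x_{n_j}-x_{n'_j})\rVert+\lVert z_j^*-x_{n_j}^*\rVert\le2^{-j}$. Summable families are of class $\cB$, so $(z_j,z_j^*)_{j=1}^\infty$ is of class $\cC$.
\end{proof}

\begin{theorem}\label{thm:total}
Suppose that the separable Banach space $\XX$ has an infinite system of class $\cC$. Then $\XX$ has a total basis of class $\cC$ with
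\[
\kl_m\approx\gr_m\approx\kk_m\approx\nu_\cC(m),\quad m\in\NN.
\]
\end{theorem}

\begin{proof}
Let $(t_i)$ be the finest admissible sequence. Start from a total basis with an infinite subsystem $(x_n,x_n^*)_{n\in\mathcal M}$ of class $\cC$, given by Lemma~\ref{lem:mark}. We split $\mathcal M$ into three infinite sets, one for each step below, and take all the subsets of $\mathcal M$ pairwise disjoint.

\emph{Step 1.} Choose $D_i\subseteq\mathcal M$ with $\abs{D_i}=t_i$ for $i\ge1$. For $s\ge0$, choose two further pairs $(a_s,a_s^*)$ and $(b_s,b_s^*)$ of the subsystem, and put
\begin{equation}\label{eq:Is}
I_s=\{i\colon 2^s\le i<2^{s+1}\},\qquad D^s=\bigcup_{i\in I_s}D_i.
\end{equation}
Let $(w_s,\phi_s)$ be the sum of the flat pairs on the sets $D_i$, $i\in I_s$. Then $\phi_s(w_s)=2^s$ and $\norm{w_s}+\norm{\phi_s}\lesssim2^s$. Apply Lemma~\ref{lem:shear} to these data, with $B=D^s$. The resulting pairs $(y_n,y_n^*)$, $n\in\bigcup_iD_i$, are of class $\cC$ by Lemma~\ref{lem:lac}(i). Each of the two modified pairs $(z,z^*)$ satisfies $\norm z\norm{z^*}\lesssim2^s$.

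\emph{Step 2.} Let $(z,z^*)$ be a modified pair, or a pair of the initial basis that lies outside $\mathcal M$. Put $N=\lceil\norm z\norm{z^*}\rceil$, and rescale the pair so that $\norm z=\Gamma(N)$ and $\norm{z^*}\le\Lambda(N)$. Choose $\tau\subseteq\mathcal M$ with $\abs\tau=N$, and apply Lemma~\ref{lem:exchange} to $\tau$ and $(z,z^*)$. We obtain $N+1$ pairs, counting the flat pair on $\tau$, and their norms are bounded by a constant independent of $z$. Doing this for every such $z$ produces a bounded system $\mathcal Z$. There is an integer $M\ge2$ such that, for all $s$, the modified pairs of stage $s$ give rise to a set $\mathcal Z_s\subseteq\mathcal Z$ of at most $M2^s$ pairs.

\emph{Step 3.} Choose $\tau_i\subseteq\mathcal M$ with $\abs{\tau_i}=t_i$ for $i\ge1$. Enumerate the members of $\mathcal Z$ together with the flat pairs on the sets $\tau_i$ as $(z_i,z_i^*)_{i\ge1}$. We do it so that the members of $\mathcal Z_s$ receive even indices in $[M2^{s+1},M2^{s+2})$, which leaves infinitely many indices for the other pairs. Apply Lemma~\ref{lem:exchange} to this enumeration. Since $(z_i,z_i^*)$ is bounded, the new pairs $(y_n,y_n^*)$, $n\in\bigcup_i\tau_i$, are of class $\cC$ by Lemma~\ref{lem:lac}(i).

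We now have a total basis of class $\cC$. It consists of the pairs indexed by the sets $D_i$ and $\tau_i$, and of the pairs in $\mathcal M$ that were never used. List it as $D_1,\tau_1,D_2,\tau_2,\dots$, inserting one unused pair after each $\tau_i$ as long as there are any.

We expand $a_s$ in this basis by means of \eqref{eq:shear} and \eqref{eq:exchange}. Its coefficients on $D_i$, $i\in I_s$, are $1/\Lambda(t_i)$. Its other nonzero coefficients are $z_i^*(a_s)/\Lambda(t_i)$ on $\tau_i$, for $(z_i,z_i^*)\in\mathcal Z_s$. Such indices satisfy $i\ge2^{s+2}$, and $\Lambda(t_{2^{s+2}})/\Lambda(t_{2^{s+1}})\to\infty$. Thus $D^s$ is a greedy set of $a_s$ for large $s$. The projection of $a_s$ on $D^s$ is $w_s+2^sb_s$, and evaluating $b_s^*$ shows that its norm is $\gtrsim2^s$.

Put $r=M2^{s+2}$. The vector $a_s$ is spanned by the first $\sum_{i<r}3t_i\le t_{r+2}$ vectors of the basis. Hence, for large $s$,
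\[
\min\{\kl_m,\gr_m\}\gtrsim2^s,\quad m\ge t_{M2^{s+2}+2}.
\]
This gives $\min\{\kl_m,\gr_m\}\gtrsim\nu_\cC(m)$. Proposition~\ref{prop:upper} gives the reverse estimate.
\end{proof}

\begin{remark}
Subsymmetric bases are bidemocratic \cite[Proposition 3.a.6]{LT}. So, a complemented subsymmetric sequence space yields a system of class $\cB$. Since $\nu_\cS(m)\approx1+\log m$ if $\Lambda$ has the LRP, and $\nu_\cB(m)\approx1+\log m$ if $\Lambda$ is regular, Theorem~\ref{thm:total} contains \cite[Theorem 5.4]{AAB}.
\end{remark}

\section{Existence of complemented conditional blocks}\noindent
From now on we use two parameters $p$ and $\alpha$.
\begin{itemize}
\item If $\Lambda$ is regular, $p=2$ and $\alpha$ is as in \eqref{eq:alpha}.
\item If $\Lambda$ fails the LRP, $p=\infty$ and $\alpha=0$.
\item If $\Lambda$ has the LRP but fails the URP, $p=1$ and $\alpha=0$.
\end{itemize}
The following lemma is an elementary counterpart, for bidemocratic systems, of Tzafriri's theorem on unconditional bases \cite{Tz}.

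\begin{lemma}\label{lem:lp}
Let $(x_l,x_l^*)$ be an infinite system of class $\cB$. For each $n$ there is $N(n)$ with the following property. For every set $E$ of $N(n)$ indices there are operators
\[
J\colon\ell_p^n\to\langle x_l\colon l\in E\rangle,\qquad J'\colon\XX\to\ell_p^n
\]
such that $J'J=\Id$, $J'=J'S_E$ and $\norm J+\norm{J'}\lesssim1$.
\end{lemma}

\begin{proof}
If $p=\infty$, pick $t$ with $\Lambda(nt)<2\Lambda(t)$. If $p=1$, pick $t$ with $\Gamma(nt)<2\Gamma(t)$. In both cases take $N(n)=nt$, split $E$ into $n$ sets of size $t$, and use their flat pairs to define $Jc=\sum c_jv_j$ and $J'f=(v_j^*(f))_{j=1}^n$. The bounds follow from \eqref{eq:convex} and its dual version.

If $p=2$, take $N=N(n)=2^n$ and $q=1/\alpha$. The $2^j$-th largest modulus of $c\in\FF^E$ is at most $2^{-j\alpha}\norm c_q$. So \eqref{eq:convex} and \eqref{eq:alpha} give
\[
\Big\lVert\sum_{l\in E}c_lx_l\Big\rVert\lesssim\norm c_q\sum_{2^j\le N}2^{-j\alpha}\Lambda(2^j)\lesssim\Lambda(N)N^{-1/q}\norm c_q.
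\]
The same holds for the functionals, with $\Gamma$ in place of $\Lambda$. Let $r_1,\dots,r_n$ be the Rademacher functions on $E$, identified with $\{-1,1\}^n$, and put
\[
Jc=\frac1{\Lambda(N)}\sum_{l\in E}\sum_{j=1}^nc_jr_j(l)x_l,\qquad J'f=\Big(\frac1{\Gamma(N)}\sum_{l\in E}r_j(l)x_l^*(f)\Big)_{j=1}^n.
\]
Then $J'J=\Id$, and Khintchine's inequality in $L_q$ bounds $J$ and the adjoint of $J'$.
\end{proof}

The next norm is a dyadic model of Babenko's conditional bases of Hilbert space, whose unconditionality parameters were estimated in \cite{GW}.

\begin{lemma}\label{lem:dyadic}
Let $0<\beta<1/2$ and let $K$ be a power of $2$. For $c\in\FF^K$ put $c(I)=\sum_{j\in I}c_j$ and
\[
\rho(c)=\Big(\sum_I\abs I^{-2\beta}\abs{c(I)}^2\Big)^{1/2},
\]
where $I$ runs over the dyadic intervals of $\{1,\dots,K\}$. Then, with constants depending only on $\beta$, the unit vectors have bounded basis constant for $\rho$, and
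\begin{equation}\label{eq:summing}
\max\Big\{\frac12\norm c_\infty,\ K^{-\beta}\Big\lvert\sum_{j=1}^K c_j\Big\rvert\Big\}\le\rho(c)\lesssim\norm c_\infty^\beta\norm c_1^{1-\beta}.
\end{equation}
\end{lemma}

\begin{proof}
The lower estimate is clear. For the upper one, use
\[
\sum_{\abs I=2^l}\abs{c(I)}^2\le\norm c_1\min\{\norm c_1,2^l\norm c_\infty\}
\]
and sum two geometric series.

Let $c'$ be the restriction of $c$ to an initial segment, and put $d_l=2^{-l\beta}\max_{\abs I=2^l}\abs{c(I)}$. Then $\sum_ld_l^2\le\rho(c)^2$. For each $l$ we have $c'(I)\in\{0,c(I)\}$ for all the intervals of length $2^l$ but at most one. For that one, $c'(I)$ is a sum of terms $c(I')$ over dyadic intervals of distinct lengths smaller than $2^l$. By Young's inequality,
\[
\rho(c')^2\le\rho(c)^2+\sum_l\Big(\sum_{l'<l}2^{-\beta(l-l')}d_{l'}\Big)^2\lesssim\rho(c)^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:ab}
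For each power $K$ of $2$, the space $\ell_p^{2K}$ has a basis $a_1,\dots,a_K,b_1,\dots,b_K$ such that, uniformly in $K$, the system is bounded, its basis constant is bounded, and
\begin{gather}
\Big\lVert\sum_jc_jb_j\Big\rVert+\Big\lVert\sum_jc_ja_j^*\Big\rVert\lesssim\norm c_\infty^\alpha\norm c_1^{1-\alpha},\quad c\in\FF^K,\label{eq:ab1}\\
\Big\lVert\sum_ja_j\Big\rVert\lesssim K^\alpha,\qquad\Big\lVert\sum_jb_j\Big\rVert\gtrsim K^{1-\alpha}.\label{eq:ab2}
\end{gather}
\end{lemma}

\begin{proof}
We choose two norms $\rho_1$ and $\rho_2$ on $\FF^K$. If $p=2$, both are the norm of Lemma~\ref{lem:dyadic} with $\beta=\alpha$. If $p=1$, then $\rho_1(c)=\max_r\abs{\sum_{j\le r}c_j}$ and $\rho_2(c)=\norm c_1$. If $p=\infty$, we interchange these two. In all cases both norms satisfy \eqref{eq:summing} with $\beta=\alpha$, and the unit vectors have bounded basis constant. Moreover, $(\FF^K,\rho_1)^*$ and $(\FF^K,\rho_2)$ are isometric to $\ell_p^K$. Let $(a_j)$ be the coordinate functionals of $(\FF^K,\rho_1)$, let $(b_j)$ be the unit vectors of $(\FF^K,\rho_2)$, and take the $\ell_p$-sum.
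\end{proof}

\section{Schauder bases with large unconditionality parameters}\label{sect:schauder}\noindent
Step 3 of the proof of Theorem~\ref{thm:total} moves each flat pair to a distant block, and this may destroy the Schauder property. We avoid the problem by passing flat pairs down a finite chain of adjacent blocks.

\begin{lemma}\label{lem:chain}
Let $(x_n,x_n^*)$ be a system of class $\cB$ with finite basis constant. Let $t$ be a power of $2$, and let $\sigma$ be an interval of $2t-1$ indices. Let $(z,z^*)$ be a pair with $\norm z+\norm{z^*}\lesssim1$ that forms a system together with $(x_n,x_n^*)_{n\in\sigma}$. These $2t$ pairs have the same spans as an ordered system $(y_n,y_n^*)$ with basis constant $\lesssim1$ and the following properties. There is a set $\tau$ of $t$ indices such that $z=\Lambda(t)^{-1}\sum_{n\in\tau}y_n$ and
\[
y_n=u_n+\chi_\tau(n)\frac z{\Gamma(t)},\qquad y_n^*=u_n^*+\chi_\tau(n)\frac{z^*}{\Lambda(t)}.
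\]
Here $(u_n)$ and $(u_n^*)$ are obtained from $(x_n)_{n\in\sigma}$ and $(x_n^*)_{n\in\sigma}$ by matrices whose rows and columns have $\ell_1$-norm at most $4$.
\end{lemma}

\begin{proof}
Write $t=2^r$. Split $\sigma$ into successive intervals $\tau_0,\dots,\tau_r$ with $\abs{\tau_l}=2^l$, and let $(v_l,v_l^*)$ be their flat pairs. Apply Lemma~\ref{lem:exchange}, choosing $(v_{l+1},v_{l+1}^*)$ for $\tau_l$ if $l<r$, and $(z,z^*)$ for $\tau_r$. The only unchosen pair is $(v_0,v_0^*)$, which is the first of the pairs $(x_n,x_n^*)$, $n\in\sigma$. We list it first and put $\tau=\tau_r$. For $n\in\tau_l$ we have
\[
u_n=x_n+\frac{v_{l+1}-v_l}{\Gamma(2^l)},\qquad u_n^*=x_n^*+\frac{v_{l+1}^*-v_l^*}{\Lambda(2^l)},
\]
where the terms with index $r+1$ are omitted. The entries contributed by $v_l$ and $v_{l+1}$, or by their functionals, have modulus at most $2^{-l}$. This gives the bound for the rows and columns.

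By \eqref{eq:exchange}, the projection of the new pairs that precede $\tau_l$ telescopes to $S_{\tau_0\cup\dots\cup\tau_{l-1}}+v_l^*\otimes v_l$. By Lemma~\ref{lem:lac}(ii), for an initial segment $B$ of $\tau_l$ the operator $\sum_{n\in B}y_n^*\otimes y_n$ is at a bounded distance from $S_B$. So the basis constant is bounded.
\end{proof}

\begin{theorem}\label{thm:schauder}
Let $\XX=\YY\oplus\ZZ$, where $\YY$ is null or has a Schauder basis, and $\ZZ$ has a bidemocratic Schauder basis with fundamental function $\approx\Lambda$. Let $(t_i)$ be admissible for $\cC$, with counting function $\nu$. Then $\XX$ has a Schauder basis of class $\cC$ with $\gr_m\gtrsim\nu(m)$. In particular, it has one with
\[
\gr_m\approx\kk_m\approx\nu_\cC(m),\quad m\in\NN.
\]
\end{theorem}

\begin{proof}
Let $(x_n,x_n^*)$ be the basis of $\ZZ$, with its functionals extended by zero on $\YY$. For $s\ge0$, let $Y_s$ be the span of the $(s+1)$-th vector of the basis of $\YY$, or $\{0\}$ if there is none. Put $L_s=2^s$, and
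\[
K_s=2^{L_s}\ \text{ if }p=2,\qquad K_s=L_s\ \text{ if }p\ne2.
\]
Put $n_s=2(K_0+\dots+K_s)$ and $n_{-1}=0$.

\emph{Step 1: a decomposition of $\XX$.} Split $\NN$ into successive intervals $E_0,R_0,E_1,R_1,\dots$ with $\abs{E_s}=N(n_s)$. The lengths of the intervals $R_s$ will be fixed in Step 2, and no constant depends on them. Apply Lemma~\ref{lem:lp} to $E_s$, and split $\ell_p^{n_s}$ into its first $n_{s-1}$ and its last $2K_s$ coordinates. This gives
\[
\langle x_n\colon n\in E_s\rangle=F_s\oplus G_s\oplus H_s,\qquad G_s\simeq\ell_p^{n_{s-1}},\quad H_s\simeq\ell_p^{2K_s},
\]
where $F_s$ is the range of $S_{E_s}-JJ'$. The isomorphism constants and the natural projections of $\XX$ onto the three summands are uniformly bounded.

We now use Pe{\l}czy\'nski's decomposition idea. With $F_{-1}=\{0\}$, put
\[
W_s=F_{s-1}\oplus G_s\oplus Y_s.
\]
Since $G_s\simeq G_{s-1}\oplus H_{s-1}$ uniformly for $s\ge1$, the space $W_s$ is uniformly isomorphic to $\langle x_n\colon n\in E_{s-1}\rangle\oplus Y_s$. Hence it has a normalized basis with uniformly bounded basis constant. In $H_s$ we take the basis given by Lemma~\ref{lem:ab}. We extend the coordinate functionals of these bases through the projections onto $W_s$ and $H_s$, and call the resulting pairs the \emph{auxiliary pairs of stage $s$}. Their number does not depend on the lengths of the intervals $R_l$.

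\emph{Stage $s$} consists of its auxiliary pairs and the pairs $(x_n,x_n^*)$, $n\in R_s$. All the stages together form a basis of $\XX$. The projection of the stages $0,\dots,s$ is $S_{[1,\max R_s]}$, plus a partial sum projection of $\YY$, minus the projection onto $F_s$. So it is uniformly bounded.

\emph{Step 2: arrangement in segments.} Assign distinct integers $i(z)$ to all the auxiliary pairs, with $i(z)\ge2^{s+2}$ for those of stage $s$. Fix $s$, and drop it from $K_s$ and $L_s$. We build $R_s$ from successive intervals, in this order:
\begin{itemize}
\item an interval $\sigma(z)$ for each vector $z$ of the basis of $W_s$;
\item for $j=1,\dots,K$, three intervals $B_j$, $\sigma(a_j)$ and $\sigma(b_j)$.
\end{itemize}
Here $\abs{\sigma(z)}=2t_{i(z)}-1$ for every auxiliary vector $z$. With the notation \eqref{eq:Is}, the union of the intervals $B_j$ is a set $D^s$, the disjoint union of sets $D_i$ with $\abs{D_i}=t_i$, $i\in I_s$. If $p\ne2$, the sets $B_j$ are just the sets $D_i$. If $p=2$, each $B_j$ contains exactly $t_i/K$ elements of each $D_i$. This is possible because $t_i$ is a power of $2$ and $t_i\ge2^i\ge K$.

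We group the pairs of stage $s$ into \emph{segments}. First comes one segment for each basis vector $z$ of $W_s$, made of $z$ and $\sigma(z)$. Then comes one for each $j$, made of $a_j$, $b_j$, $B_j$, $\sigma(a_j)$ and $\sigma(b_j)$. The projection of an initial string of segments is the sum of the projection of some complete stages and of partial sum projections of four systems: the basis of $W_s$, $(a_j)$, $(b_j)$ and $(x_n)_{n\in R_s}$. Hence these projections are uniformly bounded.

We will replace each segment by a system with the same spans. To obtain a Schauder basis, it is then enough that the new segments have uniformly bounded basis constants.

\emph{Step 3: the perturbation.} Apply Lemma~\ref{lem:shear} to $B_j$, $a_j$, $b_j$ and
\[
w_j=K^\alpha\sum_{i\in I_s}\frac1{\Lambda(t_i)}\sum_{n\in D_i\cap B_j}x_n,\qquad
\phi_j=K^\alpha\sum_{i\in I_s}\frac1{\Gamma(t_i)}\sum_{n\in D_i\cap B_j}x_n^*.
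\]
In all cases $\phi_j(w_j)=LK^{2\alpha-1}$. We claim that
\begin{equation}\label{eq:small}
\norm{S_Bw_j}+\norm{\phi_j\circ S_B}+\abs{\phi_j(S_Bw_j)}\lesssim1,\quad B\subseteq B_j.
\end{equation}
If $p\ne2$ this is clear, since $(w_j,\phi_j)$ is a flat pair. If $p=2$, then \eqref{eq:alpha} gives
\[
\norm{S_Bw_j}\lesssim K^\alpha\sum_{i\in I_s}\frac{\Lambda(t_i/K)}{\Lambda(t_i)}\lesssim LK^{-\alpha}\lesssim1,
\]
and likewise for $\phi_j\circ S_B$. Also, $0\le\phi_j(S_Bw_j)\le LK^{2\alpha-1}\lesssim1$. This proves the claim.

By \eqref{eq:small}, the modified pairs are uniformly bounded. So are the operators
\[
\sum_{n\in B}y_n^*\otimes y_n=S_B+(\phi_j\circ S_B)\otimes b_j+a_j^*\otimes S_Bw_j+\phi_j(S_Bw_j)\,a_j^*\otimes b_j,
\]
where $B$ is an initial segment of $B_j$.

For $n\in D_i\cap B_j$ we have $y_n=x_n+p_n$ and $y_n^*=x_n^*+p_n^*$, where
\[
p_n=K^\alpha b_j/\Gamma(t_i),\qquad p_n^*=K^\alpha a_j^*/\Lambda(t_i).
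\]
We check that the family $(p_n,p_n^*)$, taken over all stages, is of class $\cC$. If $p\ne2$, this is Lemma~\ref{lem:lac}(i). Let $p=2$, and let $B\subseteq D_i$ have $r\ge1$ elements. Then
\[
\sum_{n\in B}\varepsilon_np_n=\frac{K^\alpha}{\Gamma(t_i)}\sum_jc_jb_j,\quad\text{with }\norm c_\infty\le t_i/K\text{ and }\norm c_1\le r.
\]
By \eqref{eq:ab1}, this vector has norm $\lesssim t_i^\alpha r^{1-\alpha}/\Gamma(t_i)$. Using \eqref{eq:alpha}, and arguing in the same way for the functionals, we get
\begin{equation}\label{eq:decay}
\Big\lVert\sum_{n\in B}\varepsilon_np_n\Big\rVert\lesssim\Lambda(r)\Big(\frac r{t_i}\Big)^\alpha,\qquad
\Big\lVert\sum_{n\in B}\varepsilon_np_n^*\Big\rVert\lesssim\Gamma(r)\Big(\frac r{t_i}\Big)^\alpha.
\end{equation}
Therefore, for any set $A$ of $m$ indices,
\[
\Big\lVert\sum_{n\in A}\varepsilon_np_n\Big\rVert\lesssim\sum_{t_i\le m}\Lambda(t_i)+\Lambda(m)\sum_{t_i>m}\Big(\frac m{t_i}\Big)^\alpha\lesssim\Lambda(m),
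\]
by \eqref{eq:alpha} and because the $t_i$ are distinct powers of $2$. The same computation gives (U$^*$).

\emph{Step 4: removal of the auxiliary pairs.} Apply Lemma~\ref{lem:chain} to each auxiliary pair, in its modified form if it comes from $H_s$, and to its interval $\sigma(z)$. Each segment now consists of at most three consecutive systems with uniformly bounded basis constants. So we have a Schauder basis of $\XX$.

The families $(u_n)$ and $(u_n^*)$ coming from all the chains satisfy (U) and (U$^*$) by \eqref{eq:convex}. Since the integers $i(z)$ are distinct, the terms $z/\Gamma(t_{i(z)})$ and $z^*/\Lambda(t_{i(z)})$ form a family of class $\cC$ by Lemma~\ref{lem:lac}(i). Together with Step 3, this shows that the basis is of class $\cC$.

\emph{Step 5: the lower estimate.} Put $f_s=K^{-\alpha}\sum_{j=1}^Ka_j$. By \eqref{eq:ab2}, $\norm{f_s}\lesssim1$. By \eqref{eq:shear}, its coefficients on $D_i$, $i\in I_s$, are $1/\Lambda(t_i)$. By \eqref{eq:shear}, \eqref{eq:small} and Lemma~\ref{lem:chain}, its other coefficients are $\lesssim1/\Lambda(t_{2^{s+2}})$. Thus $D^s$ is a greedy set of $f_s$ for large $s$. The corresponding projection is
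\[
K^{-\alpha}\sum_{j=1}^Kw_j+LK^{\alpha-1}\sum_{j=1}^Kb_j.
\]
Projecting onto $H_s$ removes the first sum. So, by \eqref{eq:ab2}, this vector has norm $\gtrsim L=2^s$. Since $\abs{D^s}\le t_{2^{s+1}}$, we conclude that $\gr_m\gtrsim\nu(m)$.

The last assertion follows by taking the finest admissible sequence and using Proposition~\ref{prop:upper}.
\end{proof}

\begin{corollary}\label{cor:main}
Suppose that $\XX$ has a bidemocratic Schauder basis with fundamental function $\approx\Lambda$, not equivalent to the canonical basis of $c_0$ or $\ell_1$. Then $\XX$ has a bidemocratic Schauder basis with fundamental function $\approx\Lambda$ and
\[
\bm L_m\approx\gr_m\approx\kk_m\approx\nu_\cB(m),\quad m\in\NN.
\]
No bidemocratic basis with this fundamental function has larger parameters, up to a constant. If $\XX$ has nontrivial type, the rate is $1+\log m$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:schauder} with $\YY=\{0\}$, Proposition~\ref{prop:upper}, and the equivalence $\bm L_m\approx\kk_m$ for squeeze-symmetric bases \cite[Theorem 1.5]{AABe}. A space of nontrivial type contains neither $\ell_1^n$ nor $\ell_\infty^n$ uniformly, so $\Lambda$ is regular by Lemma~\ref{lem:lp}.
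\end{proof}

This applies, for instance, to $\ell_q$ and $L_q$ for $1<q<\infty$. We also obtain the Schauder version of \cite[Theorem 5.4]{AAB}, without regularity assumptions.

\begin{corollary}
Suppose that $\XX$ has a Schauder basis and a complemented subsymmetric sequence space $\Sym$ with unbounded fundamental function $\Lambda$. Then $\XX$ has a squeeze-symmetric Schauder basis with fundamental function $\approx\Lambda$ and $\gr_m\approx\kk_m\approx1+\log\Lambda(m)$. If $\Gamma$ is unbounded, it also has a bidemocratic one with $\gr_m\approx\kk_m\approx\nu_\cB(m)$.
\end{corollary}

\begin{proof}
Since $\Sym\simeq\Sym\oplus\Sym$, we have $\XX\simeq\XX\oplus\Sym$. Apply Theorem~\ref{thm:schauder}.
\end{proof}

\section{Prescribing the growth of the unconditionality parameters}\noindent
If the basis of $\ZZ$ is symmetric, the construction of Section~\ref{sect:schauder} introduces no more conditionality than we asked for.

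\begin{theorem}\label{thm:rates}
Suppose that $\XX$ has a Schauder basis and a complemented symmetric sequence space $\Sym$ with fundamental function $\Lambda$. For an unbounded positive sequence $(\delta_m)$, the following are equivalent.
\begin{enumerate}
\item[(i)] Some basis of class $\cC$, in some Banach space, has $\kk_m\approx\delta_m$.
\item[(ii)] $(\delta_m)$ is equivalent to the counting function of a sequence admissible for $\cC$.
\item[(iii)] $\XX$ has a Schauder basis of class $\cC$ with $\gr_m\approx\kk_m\approx\delta_m$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (iii) implies (i), and (i) implies (ii) by Proposition~\ref{prop:upper}. Assume (ii), and carry out the construction of Theorem~\ref{thm:schauder} in $\XX\simeq\XX\oplus\Sym$ with the given admissible sequence. We must prove that $\kk_m\lesssim\nu(m)$.

Write $y_n=u_n+p_n$ and $y_n^*=u_n^*+p_n^*$. On the chains this is the splitting of Lemma~\ref{lem:chain}, and on the sets $D_i$ it is that of Step 3, with $(u_n,u_n^*)=(x_n,x_n^*)$. Let $\abs A\le m$. The operator $\sum_{n\in A}u_n^*\otimes u_n$ has a finite matrix relative to the basis of $\Sym$, whose rows and columns have $\ell_1$-norm at most $16$. The matrix of its moduli is thus $16$ times a convex combination of partial permutation matrices. By symmetry, the operator has norm $\lesssim1$.

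It remains to estimate $\sum_{n\in A}(y_n^*\otimes y_n-u_n^*\otimes u_n)$. Consider first the sets $\tau$ of the chains and, if $p\ne2$, the sets $D_i$. At most $2\nu(m)$ of them have size at most $m$, and we apply Lemma~\ref{lem:lac}(ii) to the part of $A$ in each one. We apply it once more, with $t=m$, to the part of $A$ in the larger sets. The total is $\lesssim\nu(m)$.

If $p=2$, the contribution of $D_i$ is
\[
\sum_{n\in A\cap D_i}(y_n^*\otimes p_n+p_n^*\otimes x_n).
\]
Let $\norm f=\norm{f^*}=1$. By \eqref{eq:decay}, the $r$-th largest values of $\abs{f^*(p_n)}$ and $\abs{p_n^*(f)}$ on $D_i$ are $\lesssim(r/t_i)^\alpha/\Gamma(r)$ and $\lesssim(r/t_i)^\alpha/\Lambda(r)$, respectively. Those of $\abs{y_n^*(f)}$ and $\abs{f^*(x_n)}$ are $\lesssim1/\Lambda(r)$ and $\lesssim1/\Gamma(r)$. By the rearrangement inequality, the norm of the contribution is
\[
\lesssim\sum_{r\le\min\{m,t_i\}}\frac1r\Big(\frac r{t_i}\Big)^\alpha\lesssim\min\Big\{1,\frac m{t_i}\Big\}^\alpha.
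\]
The sum over $i$ is $\lesssim\nu(m)$.
\end{proof}

\begin{corollary}
A positive sequence is equivalent to the unconditionality parameters of a bidemocratic Schauder basis of $\ell_2$ if and only if it is equivalent to a positive non-decreasing sequence $(\delta_m)$ with $\sup_m(\delta_{2m}-\delta_m)<\infty$.
\end{corollary}

\begin{proof}
Averaging over signs shows that every bidemocratic basis of $\ell_2$ has fundamental function $\approx\sqrt m$. For $\Lambda(m)=\sqrt m$ the finest admissible sequence is $(4^i)$, so the condition is necessary by Proposition~\ref{prop:upper}. Conversely, if $(\delta_m)$ is bounded we take an orthonormal basis. If it is not, the last paragraph of the proof of that proposition shows that $(\delta_m)$ is equivalent to the counting function of a subsequence of $(4^i)$, and Theorem~\ref{thm:rates} applies.
\end{proof}

The estimates in \cite{AAB} are stated for the parameters $\kl_m$, which depend on the order of the basis. Theorem~\ref{thm:total} covers them, but the long chains in Theorem~\ref{thm:schauder} do not give them the extremal growth. In Hilbert space a direct construction does.

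\begin{proposition}
The space $\ell_2$ has a bidemocratic Schauder basis with $\kl_m\approx1+\log m$.
\end{proposition}

\begin{proof}
Let $L=2^s$, $K=L^2$ and $N=2^L$. Put $e=(n^{-1/2})_{n=1}^N$, and let $u$ and $u'$ be the Euclidean normalizations of $(e,e)$ and $(e,-e)$ in $\FF^{2N}$. Let $Q$ be the orthogonal projection onto $\{u,u'\}^\perp$. Let $\rho$ be the norm of Lemma~\ref{lem:dyadic} with $\beta=1/4$, and $\rho^*$ its dual norm. Then
\[
\rho^*(c)\le\norm c_2\le\rho(c)\lesssim K^{1/4}\norm c_2.
\]
Define a Hilbertian norm on $(\FF^{2N})^K$ by
\[
\norm{(f_j)_{j=1}^K}^2=\sum_j\norm{Qf_j}_2^2+\rho\big((f_j\cdot u)_j\big)^2+\rho^*\big((f_j\cdot u')_j\big)^2.
\]
The dual norm is obtained by interchanging $\rho$ and $\rho^*$. By Lemma~\ref{lem:dyadic}, the projections onto initial strings of blocks are uniformly bounded, and on each block the norm is uniformly equivalent to the Euclidean one. So the unit vectors have uniformly bounded basis constant.

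If $f_j$ has $m_j$ unimodular entries and the others are null, then $\abs{f_j\cdot u}^2+\abs{f_j\cdot u'}^2\lesssim m_j/L$. Since $K^{1/2}=L$, the unit vectors satisfy (U) and (U$^*$) with $\Lambda(m)=\sqrt m$, uniformly in $s$.

By \eqref{eq:summing}, the vector $(u',\dots,u')$ has norm at most $K^{1/4}$. Its coordinate projection onto the first halves of the blocks has all its blocks equal to $(u+u')/2$, so its norm is at least $K^{3/4}/2$. The ratio is at least $L/2$.

Take the $\ell_2$-sum of these spaces over $s\ge0$. The logarithm of the dimension of the first $s+1$ summands is $\lesssim2^s$. Hence $\kl_m\gtrsim1+\log m$, and Proposition~\ref{prop:upper} gives the reverse estimate.
\end{proof}

\begin{remark}
Two refinements of Theorem~\ref{thm:schauder} are not proved here. We do not know whether $\kl_m\approx\nu_\cC(m)$ can always be added to its conclusion. Nor do we know whether, for $\cC=\cS$, it is enough that the Schauder basis of $\ZZ$ be squeeze-symmetric.
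\end{remark}

\begin{thebibliography}{99}

\bibitem{AAB} F. Albiac, J. L. Ansorena and M. Berasategui, \emph{Sparse approximation using new greedy-like bases in superreflexive spaces}, arXiv:2205.09478.

\bibitem{AAB26} F. Albiac, J. L. Ansorena and M. Berasategui, \emph{Boundedness of the averaging projections in nonlocally convex Lorentz sequence spaces and applications to basis theory}, arXiv:2605.11295.

\bibitem{AABBL} F. Albiac, J. L. Ansorena, M. Berasategui, P. M. Bern\'a and S. Lassalle, \emph{Bidemocratic bases and their connections with other greedy-type bases}, Constr. Approx. 57 (2023); arXiv:2105.15177.

\bibitem{AABe} F. Albiac, J. L. Ansorena and P. M. Bern\'a, \emph{New parameters and Lebesgue-type estimates in greedy approximation}, arXiv:2104.10912.

\bibitem{AABW} F. Albiac, J. L. Ansorena, P. M. Bern\'a and P. Wojtaszczyk, \emph{Greedy approximation for biorthogonal systems in quasi-Banach spaces}, Dissertationes Math. 560 (2021).

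\bibitem{AADK} F. Albiac, J. L. Ansorena, S. J. Dilworth and D. Kutzarova, \emph{Building highly conditional almost greedy and quasi-greedy bases in Banach spaces}, J. Funct. Anal. 276 (2019).

\bibitem{AAGHR} F. Albiac, J. L. Ansorena, G. Garrig\'os, E. Hern\'andez and M. Raja, \emph{Conditionality constants of quasi-greedy bases in super-reflexive Banach spaces}, Studia Math. 227 (2015).

\bibitem{AAW} F. Albiac, J. L. Ansorena and P. Wojtaszczyk, \emph{Conditional quasi-greedy bases in non-superreflexive Banach spaces}, Constr. Approx. 49 (2019).

\bibitem{BB} M. Berasategui and P. M. Bern\'a, \emph{Greedy-like bases for sequences with gaps}, arXiv:2009.02257.

\bibitem{BBGHO} P. M. Bern\'a, O. Blasco, G. Garrig\'os, E. Hern\'andez and T. Oikhberg, \emph{Embeddings and Lebesgue-type inequalities for the greedy algorithm in Banach spaces}, Constr. Approx. 48 (2018); arXiv:1707.07513.

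\bibitem{BK} Yu. A. Brudnyi and N. Ya. Krugljak, \emph{Interpolation functors and interpolation spaces I}, North-Holland, 1991.

\bibitem{DKK} S. J. Dilworth, N. J. Kalton and D. Kutzarova, \emph{On the existence of almost greedy bases in Banach spaces}, Studia Math. 159 (2003).

\bibitem{DKKT} S. J. Dilworth, N. J. Kalton, D. Kutzarova and V. N. Temlyakov, \emph{The thresholding greedy algorithm, greedy bases, and duality}, Constr. Approx. 19 (2003).

\bibitem{GW} G. Garrig\'os and P. Wojtaszczyk, \emph{Conditional quasi-greedy bases in Hilbert and Banach spaces}, Indiana Univ. Math. J. 63 (2014).

\bibitem{HMVZ} P. H\'ajek, V. Montesinos Santaluc\'ia, J. Vanderwerff and V. Zizler, \emph{Biorthogonal systems in Banach spaces}, Springer, 2008.

\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach spaces I}, Springer, 1977.

\bibitem{Tz} L. Tzafriri, \emph{On Banach spaces with unconditional bases}, Israel J. Math. 17 (1974).

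\end{thebibliography}

\end{document}
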